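\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\title{Optimal coalesced hashing and the Chen--Vitter conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of minimizing the expected search cost of coalesced hashing with a cellar. Chen and Vitter conjectured that their varied-insertion method VICH is optimal among all direct chaining algorithms that neither move records nor reorder chains. We disprove this conjecture and determine the asymptotically optimal costs of successful and unsuccessful searches, for every load factor and every relative size of the cellar. These costs are characterized by explicit systems of differential equations and are attained by threshold rules that keep part of the cellar in reserve. In the whole range of parameters where a cellar of linear size overflows, VICH is suboptimal for both kinds of searches, and no algorithm is optimal for both at once. On the other hand, for every table size VICH is exactly optimal among the algorithms that select the slot for a colliding record without looking at its hash address.
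\end{abstract}

\maketitle

\section{Introduction}

Coalesced hashing goes back to Williams~\cite{Wil1959} and is one of the classical methods of collision resolution, see Knuth~\cite[Section~6.4]{Knu1998} and the monograph of Vitter and Chen~\cite{VitChe1987}. A table consists of an address region with $M$ slots and a cellar with $L$ slots, and each slot can hold one record and one link. Each of $N$ records hashes to a random slot of the address region, called its home, and is stored there if this slot is empty. Otherwise the record is a collider: it is stored in some empty slot, which is linked into the chain passing through its home. A search starts at the home and follows the links. A collider stored in the address region occupies a possible home of later records, so that lists belonging to different homes coalesce. The purpose of the cellar is to delay this effect.

Thus two decisions are made for each collider, namely where to store it and where to link it. The standard variants all use the cellar until it is full, and differ in the second decision. Late insertion, which appends the collider to the chain, has been analysed by Knuth~\cite{Knu1998} and, with a cellar, by Vitter~\cite{Vit1983}. Early insertion, which links it directly behind its home, has been analysed for tables without a cellar by Chen and Vitter~\cite{CheVit1983} and by Knott~\cite{Kno1984}. For such tables the longest search and the distribution of the individual search costs are also known, by work of Pittel~\cite{Pit1987}, Pittel and Yu~\cite{PitYu1988} and Janson~\cite{Jan2008}.

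The best of the classical variants is varied-insertion coalesced hashing (VICH)~\cite{Vit1982,CheVit1984}, which links a collider behind its home and behind the cellar slots directly following the home. Let $N/M \to T$ and $L/M \to \gamma$, and define $t^{*} \ge 0$ by $t^{*}-1+e^{-t^{*}} = \gamma$. The cellar overflows if $\sigma := T-t^{*}$ is positive. For this case Chen and Vitter~\cite{CheVit1984} showed that the average numbers of probes in a successful and in an unsuccessful search tend to
\begin{equation*}
  1+\frac{T}{2}+\frac{(2-e^{-t^{*}})(e^{\sigma}-1-\sigma)-\sigma^{2}/2}{T}
  \qquad \text{and} \qquad
  1+\gamma+\frac{(3-2e^{-t^{*}})(e^{2\sigma}-1)}{4}-\frac{\sigma}{2},
\end{equation*}
respectively. They conjectured~\cite{CheVit1984,VitChe1985} that VICH is optimal among all direct chaining algorithms obeying three restrictions: records are not moved after their insertion, the relative order of the records in a chain does not change, and there is one link per slot. In~\cite{VitChe1985} they proved optimality under additional conditions, essentially that the cellar has priority whenever an empty slot is needed. We are not aware of later progress on the conjecture.

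In this work we settle the conjecture and solve the underlying optimization problem asymptotically. The answer depends on whether the slot for a collider may be chosen after looking at its home. If it may not, then VICH is exactly optimal, in whatever order the empty slots are handed out. The three restrictions do allow such a choice, however, and then the conjecture is false. The reason is that some collisions do much more harm than others when they are resolved in the address region. VICH spends its entire cellar on collisions of the least harmful kind, and it is better to save some cellar slots for worse ones. In a different model, that of open addressing without reordering, the benefit of leaving convenient slots unused has been shown by Farach-Colton, Krapivin and Kuszmaul~\cite{FarKraKus2025}.

We start by decomposing the search cost with respect to the record inserted last. This determines the best place to link a collider and reduces the table to a profile, whose transition probabilities are affine functions of its entries. We then put a price on the cellar slots, which leads to an infinite system of non-linear differential equations. Pricing a budget constraint is a standard device in stochastic control, see \cite{Whi1988,AdeMer2008,HuFra2017}, and our approximation of the profile by a deterministic trajectory follows the method of Kurtz~\cite{Kur1970}. We give the required arguments in full, and none of the results on hashing quoted above is used in the proofs.

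\smallskip

The paper is organized as follows. Section~\ref{sec:Results} gives our formalization of the model and states the results. The reduction to profiles is carried out in Section~\ref{sec:Profiles}. Section~\ref{sec:Blind} treats the algorithms among which VICH is optimal, and Section~\ref{sec:General} determines the optimum over all algorithms. The two are compared in Section~\ref{sec:Comparison}, and Section~\ref{sec:Outlook} lists some remaining questions.

\section{Hashing model and results\label{sec:Results}}

\subsection{Direct chaining algorithms}

The table has $M \ge 1$ address slots and $L \ge 0$ cellar slots. The records $1, \dots, N$, with $1 \le N \le M+L$, arrive one after another, and their homes are independent and uniformly distributed on the address slots. At any time the occupied slots are partitioned into linearly ordered chains. A record whose home is empty is stored there and starts a new chain. A record whose home $h$ is occupied is a \emph{collider}. An \emph{algorithm} stores it in an empty slot of its choice and inserts this slot into the chain of $h$, at a position of its choice behind $h$. These choices may depend on $M$, $L$, $N$, on the homes seen so far and on independent random bits.

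A successful search for a record probes the slots from its home to its own slot, both included. An unsuccessful search starting at the address slot $h$ probes the slots from $h$ to the end of its chain, or just $h$ if this slot is empty. For the final table let $S$ be the total number of probes of the $N$ successful searches, and $U$ that of the $M$ unsuccessful searches. The average search costs are $\E S/N$ and $\E U/M$. We use the following notions.

\begin{description}
\item[Blind algorithms] An algorithm is blind if it decides, before the home of the next record is revealed, whether this record will go to the cellar or to the address region in case it collides. The linking is unrestricted. In particular, an algorithm is blind if it takes the empty slots from a list in any predetermined order.
\item[Varied linking] The \emph{run} of an occupied address slot $h$ is the maximal, possibly empty, sequence of cellar slots directly following $h$. Varied linking puts a collider with home $h$ directly behind the run of $h$.
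\item[End linking] A collider stored in the cellar is put directly behind its home, and a collider stored in the address region is put at the end of the chain.
\item[VICH] This is the blind algorithm that uses the cellar as long as it has room, together with varied linking. (Conventions for the order of the records within a run vary; they affect neither $S$ nor $U$.)
\item[Weights] The weight $w(h)$ of an occupied address slot $h$ is the number of records that are stored in \emph{address} slots behind $h$ and whose home is $h$ or precedes $h$. E.g., a chain of three address slots holding records with a common home has the weights $2,1,0$.
\end{description}

\subsection{Results\label{ssec:Results}}

Our first result is exact and shows that the conjecture holds for blind algorithms.

\begin{theorem}\label{thm:blind}
For all $M$, $L$ and $N \le M+L$, VICH minimizes both $\E S$ and $\E U$ among all blind algorithms.
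\end{theorem}

To describe the optimum over all algorithms we use a parameter $\theta$, where $\theta=0$ refers to successful and $\theta=1$ to unsuccessful searches. For $\lambda \ge 0$ let the functions $u_{i}=u_{i}(s)$, for $i \ge 0$ and $s \ge 0$, be given by $u_{i}(0)=0$ and
\begin{subequations}\label{eqn:system}
\begin{align}
  \theta=0: \quad u_{i}' & = i+\min(\lambda,u_{i+1})-u_{0},\\
  \theta=1: \quad u_{i}' & = i+1+\sum_{j=0}^{i}\min(\lambda,j+u_{i+1})-\sum_{j=0}^{i-1}\min(\lambda,j+u_{i})-u_{0}.
\end{align}
\end{subequations}
By Lemma~\ref{lem:system} below, each system has a unique non-negative solution growing at most linearly in $i$. We set
\begin{equation}\label{eqn:value}
  G_{\theta,\lambda}(T) := \int_{0}^{T} u_{0}(s)\,ds, \qquad
  V_{\theta}(T,\gamma) := \sup_{\lambda \ge 0}\big(G_{\theta,\lambda}(T)-\lambda\gamma\big).
\end{equation}

Each collider has a \emph{type} $(i,j)$, with $0 \le j \le \theta i$, which is read off from its home $h$ before the insertion. For $\theta=0$ the type is $(w(h),0)$. For $\theta=1$ it is $(i,j)$ if the chain of $h$ contains $i+1$ address slots, of which $j$ lie behind $h$. The \emph{threshold algorithm} $\mathcal{A}_{\theta}(\lambda)$ works as follows. If record $n$ is a collider of type $(i,j)$, then it is stored in the cellar if
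\begin{equation}\label{eqn:rule}
  j+u_{i+1}\Big(\frac{N-n}{M}\Big) \ge \lambda,
\end{equation}
and in the address region otherwise. If the prescribed region is full, the other one is used. The algorithm uses varied linking for $\theta=0$ and end linking for $\theta=1$.

All asymptotic statements refer to the limit
\begin{equation}\label{eqn:limit}
  M \to \infty, \qquad \frac{L}{M} \to \gamma > 0, \qquad \frac{N}{M} \to T \in (0,1+\gamma], \qquad N \le M+L.
\end{equation}
The limiting load factor is $T/(1+\gamma)$, so full tables are included.

\begin{theorem}\label{thm:optimum}
In the limit \eqref{eqn:limit}, the minima over all algorithms satisfy
\begin{equation*}
  \min \frac{\E S}{N} \to 1+\frac{T}{2}+\frac{V_{0}(T,\gamma)}{T}, \qquad \min \frac{\E U}{M} \to 1+V_{1}(T,\gamma).
\end{equation*}
For each $\theta$ there is a maximizer $\lambda_{\theta}$ in \eqref{eqn:value} such that $\mathcal{A}_{\theta}(\lambda_{\theta})$ attains the respective limit.
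\end{theorem}

\begin{remark}
The threshold algorithms need no additional fields in the table, and the search procedure is the usual one. The weight of $h$ is found by hashing the records behind $h$ again. The head of a chain is found by repeatedly passing from a slot to the home of its record. Since $u_{i+1}$ is increasing, \eqref{eqn:rule} just assigns to each type a deadline for admission to the cellar.
\end{remark}

The next theorem disproves the conjecture. Its second case applies, in particular, to full tables for every $\gamma>0$.

\begin{theorem}\label{thm:comparison}
Consider the limit \eqref{eqn:limit}.
\begin{enumerate}
\item If $\gamma \ge T-1+e^{-T}$, then VICH attains both limits of Theorem~\ref{thm:optimum}.
\item If $\gamma < T-1+e^{-T}$, then there is a $\delta>0$ such that, for all large $M$, each of the two average search costs of VICH exceeds the respective minimum by at least $\delta$. Moreover, no sequence of algorithms attains both limits of Theorem~\ref{thm:optimum}.
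\end{enumerate}
\end{theorem}

For small cellars the optimal gain is of larger order than the gain of VICH. Without a cellar, the optimal value of $\E S/M$ tends to $e^{T}-1$, the cost of early insertion. We call $e^{T}-1-\E S/M$ the \emph{saving} of an algorithm.

\begin{theorem}\label{thm:small}
Fix $0<T \le 1$. The optimal limiting saving $\Delta(\gamma) := e^{T}-1-T-\frac{T^{2}}{2}-V_{0}(T,\gamma)$ satisfies
\begin{equation*}
  \Delta(\gamma) \sim (e^{T}-1)\,\gamma\,\frac{\ln(1/\gamma)}{\ln\ln(1/\gamma)}, \qquad \text{for $\gamma \to 0$},
\end{equation*}
whereas the saving of VICH is at most $(2e^{T}-2-T)\gamma+o(1)$ in the limit \eqref{eqn:limit}.
\end{theorem}

\begin{remark}\label{rem:example}
The proof also gives a simple counterexample whose rule does not depend on $N$. Use varied linking, and store a collider in the cellar if and only if there is room and its home has positive weight. For $N=M$ and $L=\lfloor M/500\rfloor$ with $M$ large, this reduces $\E S$ by more than $2.6$ probes per cellar slot, compared with a table without a cellar. VICH reduces it by less than $2.44$ probes per cellar slot.
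\end{remark}

\section{Reduction to profiles\label{sec:Profiles}}

\subsection{Profile processes}

Fix $\theta \in \{0,1\}$ and put $\kappa := 1+\theta$. For a finitely supported sequence $x=(x_{i})_{i \ge 0}$ we write
\begin{equation*}
  a := \sum_{i} x_{i}, \qquad X := \sum_{i} i\,x_{i}, \qquad r_{i} := x_{i}-\theta x_{i+1}.
\end{equation*}
Sums over $(i,j)$ always range over $i \ge 0$ and $0 \le j \le \theta i$. Summation by parts gives
\begin{equation}\label{eqn:sums}
  \sum_{(i,j)} r_{i} = a, \qquad \sum_{(i,j)} (i+1)\,r_{i} = \kappa X+a.
\end{equation}

A \emph{profile process} is a sequence $x(0)=0, x(1), \dots, x(N)$, adapted to some filtration $(\F_{n})$, such that, conditionally on $\F_{n}$, step $n+1$ is one of the following.
\begin{enumerate}
\item With probability $1-a_{n}/M$ there is no collision. Then $x_{0}$ increases by one, at no cost.
\item For each $(i,j)$, with probability $r_{i}(n)/M$ there is a collision of type $(i,j)$. It is either \emph{accepted} or \emph{diverted}. If it is accepted, then $x_{i+1}$ increases by one and the cost is $i+\theta$. If it is diverted, then $x$ is unchanged and the cost is $i+\theta-j$.
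\end{enumerate}
Here $a_{n}$, $X_{n}$ and $r_{i}(n)$ refer to $x(n)$. The type and the decision are $\F_{n+1}$-measurable. The decisions are arbitrary, subject to $a_{n} \le M$ and $c_{n} \le L$ for all $n$, where $c_{n} := n-a_{n}$ is the number of diverted collisions. We denote the total cost by $K$, or by $K_{\theta}$ if $\theta$ has to be specified.

By \eqref{eqn:sums} we have $\E(X_{n+1}+M \mid \F_{n}) \le (1+\kappa/M)(X_{n}+M)$, and therefore
\begin{equation}\label{eqn:moment}
  \E(X_{n}+M \mid \F_{m}) \le e^{\kappa N/M}(X_{m}+M), \qquad \text{for $0 \le m \le n \le N$}.
\end{equation}

\begin{prop}\label{prop:reduction}
Every algorithm induces, for each $\theta$, a profile process whose diverted collisions are the colliders stored in the cellar, and for which
\begin{equation}\label{eqn:reduction}
  \E S \ge N+\frac{1}{M}\binom{N}{2}+\E K_{0}, \qquad \E U \ge M+\E K_{1}.
\end{equation}
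The first inequality is an equality for varied linking. The second one is an equality for end linking and for VICH. For $\theta=1$ the types in the process are those of Section~\ref{ssec:Results}. For $\theta=0$ a collision at $h$ has a type $(i,0)$ with $i \le w(h)$, and $i=w(h)$ holds for varied linking.
\end{prop}

We prove this in the next two subsections, where $\F_{n}$ is generated by the first $n$ homes and the random bits of the algorithm.

\subsection{Combinatorial decomposition for successful searches}

We examine how the total cost of the successful searches changes when one record is added. A record that does not collide adds one probe, has a slot of weight $0$ and changes no other weight.

Now let the record be a collider with home $h$, and let $v(h)$ be the number of earlier records with home $h$ that are stored in the cellar. Suppose that the new slot $z$ is linked in such a way that $d$ slots lie strictly between $h$ and $z$. The new record requires $d+2$ probes. The $w(h)+v(h)$ records counted by $w(h)$ and $v(h)$ are distinct, and the search for each of them passes beyond $h$. At most $d$ of them are stored between $h$ and $z$, and each of the others now requires an additional probe. Thus the total cost increases by at least
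\begin{equation}\label{eqn:increment}
  2+v(h)+w(h).
\end{equation}
For varied linking it follows by induction that the run of each address slot consists exactly of the cellar records having this slot as their home. Then $d=v(h)$, and the searches that become longer are exactly those counted by $w(h)$. Hence the increase equals \eqref{eqn:increment}.

Next we follow the weights. They do not change if $z$ is a cellar slot. Otherwise let $h=y_{0},y_{1},\dots,y_{m}$ be the address slots from $h$ up to the point of insertion, and let $w_{0},\dots,w_{m}$ be their old weights. The new weights of $y_{0},y_{1},\dots,y_{m},z$ are
\begin{equation}\label{eqn:weights}
  w_{0}+1,\; w_{1}+1,\; \dots,\; w_{m}+1,\; w_{m},
\end{equation}
and all other weights are unchanged. Furthermore $w_{k} \le w_{k+1}+1$, since every record counted by $w_{k}$, except possibly the one stored in $y_{k+1}$, is also counted by $w_{k+1}$.

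This allows us to maintain labels $0 \le \omega(y) \le w(y)$ on the occupied address slots. The slot of a record that does not collide gets the label $0$. A collider stored in the cellar changes no label. In the situation of \eqref{eqn:weights}, we pass the old labels of $y_{0},\dots,y_{m}$ on to $y_{1},\dots,y_{m},z$, in this order, and raise the label of $h$ by one. By the inequalities $w_{k} \le w_{k+1}+1$, the bound $\omega \le w$ is preserved. For varied linking we always have $m=0$, and thus $\omega=w$.

In this operation the multiset of labels just gains the element $\omega(h)+1$, where $\omega(h)$ is the old label of $h$. Let $x_{i}(n)$ be the number of slots with label $i$ after $n$ insertions, and give a collision at $h$ the type $(\omega(h),0)$. This is a profile process for $\theta=0$. The numbers $1+v(h)$, summed over the occupied address slots, give $a_{n}+c_{n}=n$. So by \eqref{eqn:increment}, record $n+1$ increases the total search cost by at least $1+(n+X_{n})/M$ in conditional expectation, with equality for varied linking. As $X_{n}/M$ is the conditional expected cost of step $n+1$ of the process, summing over $n$ proves the assertions on $S$.

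\subsection{Combinatorial decomposition for unsuccessful searches}

The number $U-M$ counts the pairs consisting of an address slot and a slot behind it in the same chain. Let $x_{i}(n)$ be the number of chains with at least $i+1$ address slots. Then $r_{i}(n)$ counts the chains with exactly $i+1$ address slots, and each of them contains one home of type $(i,j)$, for every $0 \le j \le i$.

A record that does not collide increases $x_{0}$ by one and creates no pair. A collider of type $(i,j)$ stored in the address region increases $x_{i+1}$ by one. It creates at least $i+1$ pairs, with equality if no cellar slot lies behind it. If it is stored in the cellar instead, then $x$ is unchanged. It then creates at least $i+1-j$ pairs, with equality if no address slot lies between its home and itself. So we have a profile process for $\theta=1$, and $U \ge M+K_{1}$.

The two conditions for equality hold for end linking. They also hold for VICH, where all cellar slots of a chain belong to the run of its first slot. This completes the proof of Proposition~\ref{prop:reduction}.

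\section{Blind algorithms\label{sec:Blind}}

\subsection{Recursive description}

For a profile process we set
\begin{equation*}
  Y := \frac{1-\theta}{M}\sum_{n=0}^{N-1} X_{n}+\theta\,(X_{N}+c_{N}).
\end{equation*}
For $\theta=0$ we have $\E K=\E Y$. For $\theta=1$ an accepted collision costs the increment of $X$, and a diverted one costs at least $1$. Hence $K \ge Y$, with equality for VICH, which only diverts collisions of type $(0,0)$. By Proposition~\ref{prop:reduction}, Theorem~\ref{thm:blind} follows once we show that VICH minimizes $\E Y$ among blind algorithms.

For $0 \le c \le L$, $0 \le n-c \le M$ and $n \le N$ we define non-negative numbers $A_{n}(c)$ and $B_{n}(c)$. We start from $A_{N}(c)=\theta$ and $B_{N}(c)=\theta c$. For $n<N$ we put $p:=(n-c)/M$ and
\begin{equation}\label{eqn:recurrences}
\begin{aligned}
  c<L: \quad A_{n}(c) & = \tfrac{1-\theta}{M}+(1-p)A_{n+1}(c)+pA_{n+1}(c+1),\\
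  B_{n}(c) & = (1-p)B_{n+1}(c)+pB_{n+1}(c+1),\\
  c=L: \quad A_{n}(L) & = \tfrac{1-\theta}{M}+\big(1+\tfrac{\kappa}{M}\big)A_{n+1}(L),\\
  B_{n}(L) & = B_{n+1}(L)+pA_{n+1}(L).
\end{aligned}
\end{equation}
Here and below, terms with the factor $1-p$ are omitted if $p=1$. We write $\partial A_{n}(c) := A_{n}(c+1)-A_{n}(c)$, and likewise for $B$.

\begin{lemma}\label{lem:differences}
For $c<L$ and $1 \le n-c \le M$ we have
\begin{equation*}
  (n-c-1)\,\partial A_{n}(c) \le \kappa A_{n}(c), \qquad \partial B_{n}(c) \le A_{n}(c).
\end{equation*}
\end{lemma}

\begin{proof}
We use downward induction on $n$, the case $n=N$ being clear. With $b:=n-c-1$, the recurrences give
\begin{equation*}
  \partial A_{n}(c) = (1-p)\,\partial A_{n+1}(c)+\frac{Z}{M}, \qquad
  \partial B_{n}(c) = (1-p)\,\partial B_{n+1}(c)+\frac{bZ'}{M},
\end{equation*}
where
\begin{equation*}
  (Z,Z') = \begin{cases}
  \big(b\,\partial A_{n+1}(c+1),\; \partial B_{n+1}(c+1)\big), & \text{if $c+1<L$},\\
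  \big(\kappa A_{n+1}(L),\; A_{n+1}(L)\big), & \text{if $c+1=L$}.
  \end{cases}
\end{equation*}
In both cases $Z \le \kappa A_{n+1}(c+1)$ and $Z' \le A_{n+1}(c+1)$, in the first one by the induction hypothesis. If $p<1$, the hypothesis also gives $b\,\partial A_{n+1}(c) \le \frac{b}{b+1}\kappa A_{n+1}(c)$ and $\partial B_{n+1}(c) \le A_{n+1}(c)$. Since $b/M \le p$, both $b\,\partial A_{n}(c)/\kappa$ and $\partial B_{n}(c)$ are at most $(1-p)A_{n+1}(c)+pA_{n+1}(c+1) \le A_{n}(c)$.
\end{proof}

\subsection{Optimality of VICH}

For a blind algorithm consider
\begin{equation*}
  J_{n} := \frac{1-\theta}{M}\sum_{m=0}^{n-1}X_{m}+A_{n}(c_{n})X_{n}+B_{n}(c_{n}),
\end{equation*}
so that $J_{0}=B_{0}(0)$ and $J_{N}=Y$. We condition on $\F_{n}$, which determines the region chosen for the next step, and write $a$, $c$, $X$ for $a_{n}$, $c_{n}$, $X_{n}$. If the cellar is chosen, then $X$ stays fixed and $c$ increases by one with probability $a/M$. If the address region is chosen, then $c$ stays fixed and, by \eqref{eqn:sums}, $X$ increases by $(\kappa X+a)/M$ in expectation.

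By \eqref{eqn:recurrences}, the choice made by VICH gives $\E(J_{n+1} \mid \F_{n})=J_{n}$. A different choice is possible and has an effect only if $c<L$ and $0<a<M$. It then gives
\begin{equation*}
  \E(J_{n+1} \mid \F_{n})-J_{n} = \frac{X}{M}\big(\kappa A_{n+1}(c)-a\,\partial A_{n+1}(c)\big)+\frac{a}{M}\big(A_{n+1}(c)-\partial B_{n+1}(c)\big),
\end{equation*}
which is non-negative by Lemma~\ref{lem:differences}. Hence $\E Y \ge B_{0}(0)$, with equality for VICH. This proves Theorem~\ref{thm:blind}.

\section{General algorithms\label{sec:General}}

\subsection{The differential equations}

Let $\mathcal{B}$ be the Banach space of real sequences with finite norm $\|u\| := \sup_{i}|u_{i}|/(i+1)$, and let $\Lambda := \lceil\lambda\rceil$.

\begin{lemma}\label{lem:system}
Each of the systems \eqref{eqn:system} has a unique non-negative $C^{1}$-solution $u:[0,\infty) \to \mathcal{B}$ with $u(0)=0$. On every compact interval, $u'$ is Lipschitz continuous and $u$ depends continuously on $\lambda$ in the uniform norm. Moreover, for all $i \ge 0$ and $s \ge 0$,
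\begin{equation}\label{eqn:bounds}
  u_{i}'(s) \ge i, \qquad is \le u_{i}(s) \le (i+1)e^{\kappa s}.
\end{equation}
\end{lemma}

\begin{proof}
Both systems have the form $u'=F(u)$, where
\begin{equation*}
  F_{i}(u) = i+\theta+\min(\lambda,\theta i+u_{i+1})+\theta D_{i}-u_{0}, \qquad
  D_{i} := \sum_{j=0}^{i-1}\big(g_{j}(u_{i+1})-g_{j}(u_{i})\big),
\end{equation*}
and $g_{j}(y):=\min(\lambda,j+y)$. For non-negative $u$, only the terms with $j<\lambda$ contribute to $D_{i}$, and there are at most $\Lambda$ of them. We extend $F$ from the non-negative sequences to $\mathcal{B}$ by applying it to the positive part. This map is Lipschitz continuous with constant $3\Lambda+3$ in $u$ and with constant $1$ in $\lambda$. The Picard--Lindel\"of theorem gives a unique global solution with the stated regularity, and the Euler polygons converge to it.

Let $u$ be non-negative, with differences $d_{i}:=u_{i+1}-u_{i} \ge 0$. Each $g_{j}$ is non-decreasing, concave and $1$-Lipschitz. This gives $0 \le D_{i} \le \Lambda d_{i}$ and
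\begin{equation*}
  g_{j}(u_{i+2})-g_{j}(u_{i+1}) \le g_{j}(u_{i}+d_{i+1})-g_{j}(u_{i}) \le g_{j}(u_{i+1})-g_{j}(u_{i})+(d_{i+1}-d_{i})^{+}.
\end{equation*}
Bounding the term $j=i$ of $D_{i+1}$ by $d_{i+1}$, we get $D_{i+1}-D_{i} \le d_{i+1}+\Lambda(d_{i+1}-d_{i})^{+}$, and thus
\begin{equation*}
  -\Lambda d_{i} \le F_{i+1}(u)-F_{i}(u) \le \kappa(1+d_{i+1})+\Lambda(d_{i+1}-d_{i})^{+}.
\end{equation*}
Also $F_{0}(u) \ge -u_{0}$. Suppose that all $d_{i}$ lie in $[0,\eta]$, and let $\varepsilon(\Lambda+1) \le 1$. Then the Euler step $u+\varepsilon F(u)$ is again non-negative, and its differences lie in $[0,\eta+\varepsilon\kappa(1+\eta)]$. Iterating and letting $\varepsilon \to 0$, we see that the solution is non-negative and satisfies $0 \le d_{i}(s) \le e^{\kappa s}-1$.

From $u_{0}' \le \theta+d_{0} \le \kappa e^{\kappa s}$ we get $u_{0} \le e^{\kappa s}-1$, and the upper bound in \eqref{eqn:bounds} follows. From $u_{0}' \le \theta+\lambda-u_{0}$ we get $u_{0} \le \theta+\lambda$. Hence $u_{i}' \ge i+\theta+\min(\lambda,u_{0})-u_{0} \ge i$, which also gives the lower bound.
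\end{proof}

\subsection{The lower bound}

Fix $\theta$ and $\lambda$, and write $G:=G_{\theta,\lambda}$ and $s_{n}:=(N-n)/M$. If step $n$ of a profile process is a collision of type $(i,j)$, we define its \emph{loss} by
\begin{equation*}
  \ell_{n} := \begin{cases}
  \big(j+u_{i+1}(s_{n})-\lambda\big)^{+}, & \text{if it is accepted},\\
  \big(\lambda-j-u_{i+1}(s_{n})\big)^{+}, & \text{if it is diverted}.
  \end{cases}
\end{equation*}
Otherwise we put $\ell_{n}:=0$. Thus a step obeying \eqref{eqn:rule} has no loss. Let $R:=\sum_{n=1}^{N}\ell_{n}$.

\begin{prop}\label{prop:identity}
Uniformly over all profile processes with $N/M$ bounded,
\begin{equation}\label{eqn:identity}
  \E K = M\,G(N/M)-\lambda L+\lambda\,\E(L-c_{N})+\E R+\mathcal{O}(1).
\end{equation}
\end{prop}

\begin{proof}
Put $H_{i}:=\sum_{j=0}^{\theta i}\big(i+\theta-j+\min(\lambda,j+u_{i+1})\big)$ and $H_{-1}:=0$. Then \eqref{eqn:system} reads $u_{i}'=H_{i}-\theta H_{i-1}-u_{0}$, so that every finitely supported $x$ satisfies
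\begin{equation}\label{eqn:parts}
  \sum_{i} r_{i}H_{i} = \sum_{i} x_{i}u_{i}'+a\,u_{0}.
\end{equation}
We use the potential $\Phi_{n}:=M\,G(s_{n})+\sum_{i}x_{i}(n)u_{i}(s_{n})$, for which $\Phi_{0}=M\,G(N/M)$ and $\Phi_{N}=0$. Let $k_{n+1}$ be the cost of step $n+1$, and let $s:=s_{n+1}$. The quantity
\begin{equation*}
  k_{n+1}+\lambda(c_{n+1}-c_{n})-\ell_{n+1}+\sum_{m}\big(x_{m}(n+1)-x_{m}(n)\big)u_{m}(s)
\end{equation*}
equals $u_{0}(s)$ if there is no collision. For a collision of type $(i,j)$ it equals $i+\theta-j+\min(\lambda,j+u_{i+1}(s))$, whichever decision is taken. Using \eqref{eqn:parts} and $G'=u_{0}$, we obtain
\begin{multline*}
  \E\big(k_{n+1}+\lambda(c_{n+1}-c_{n})-\ell_{n+1}+\Phi_{n+1} \mid \F_{n}\big)\\
  = M\Big(G(s)+\frac{G'(s)}{M}\Big)+\sum_{i}x_{i}(n)\Big(u_{i}(s)+\frac{u_{i}'(s)}{M}\Big)
  = \Phi_{n}+\mathcal{O}\Big(\frac{X_{n}+M}{M^{2}}\Big).
\end{multline*}
The last step holds because $s_{n}=s+1/M$ and $u_{i}'$ has a Lipschitz constant $\mathcal{O}(i+1)$. By \eqref{eqn:moment} the error term has expectation $\mathcal{O}(1/M)$, and summing over $n$ proves \eqref{eqn:identity}.
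\end{proof}

Since $c_{N} \le L$, $R \ge 0$ and $\lambda$ is arbitrary, every sequence of profile processes satisfies
\begin{equation}\label{eqn:lower}
  \liminf \frac{\E K}{M} \ge V_{\theta}(T,\gamma).
\end{equation}

\subsection{Choice of the threshold}

We have to choose $\lambda$ such that, under the rule \eqref{eqn:rule}, neither region fills up prematurely, and such that the cellar is used up if $\lambda>0$. For $t \le T$ let
\begin{equation*}
  q_{i}(t) := \big|\{0 \le j \le \theta i : j+u_{i+1}(T-t)<\lambda\}\big|.
\end{equation*}
By \eqref{eqn:bounds}, $q_{i}$ is a non-decreasing step function with values in $\{0,\dots,\Lambda\}$, and $q_{i}(t)=0$ if $(i+1)(T-t) \ge \lambda$. On $[0,T]$ we consider the system
\begin{equation}\label{eqn:fluid}
  \xi_{0}' = 1-a(t), \qquad \xi_{i+1}' = q_{i}\,\rho_{i}, \qquad \xi(0)=0,
\end{equation}
where $\rho_{i}:=\xi_{i}-\theta\xi_{i+1}$ and $a(t):=\sum_{i}\xi_{i}(t)$, and we put $c(t):=t-a(t)$. The right-hand side is an affine map of $\ell^{1}$ with Lipschitz constant at most $1+2\Lambda$. So the integrated equations have a unique continuous solution in $\ell^{1}$, and derivatives are understood almost everywhere. On each interval $[0,T-\varepsilon]$ only finitely many $\xi_{i}$ are non-zero.

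\begin{lemma}\label{lem:threshold}
There is a $\lambda=\lambda_{\theta} \ge 0$ such that
\begin{equation*}
  a(t)<1 \quad \text{and} \quad c(t)<\gamma \quad \text{for $0 \le t<T$}, \qquad \text{and} \qquad \lambda\big(\gamma-c(T)\big)=0.
\end{equation*}
One can take $\lambda_{\theta}=0$ if $\gamma \ge T-1+e^{-T}$. Otherwise $\lambda_{\theta}>0$.
\end{lemma}

\begin{proof}
For $\lambda=0$ all $q_{i}$ vanish and $a(t)=1-e^{-t}$, which settles the first case. So assume that $1-e^{-T}<T-\gamma$, and recall that $T-\gamma \le 1$. Let $\mu(\lambda):=\max_{0 \le t \le T}a(t)$.

The function $\mu$ is continuous. Indeed, let $\tilde{\lambda} \to \lambda$. As $u_{i+1}$ is strictly increasing in $s$ and continuous in $\lambda$, we have $\tilde{q}_{i}(t) \to q_{i}(t)$ for each $i$ and all but finitely many $t$. By Gronwall's inequality the uniform $\ell^{1}$-distance between the two solutions is $\mathcal{O}\big(\int_{0}^{T}\sum_{i}|\tilde{q}_{i}-q_{i}|\,|\rho_{i}|\,dt\big)$, which tends to $0$ by dominated convergence.

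Now let $\lambda>0$ be any value with $\mu(\lambda) \le 1$. The equations
\begin{equation}\label{eqn:rho}
  \rho_{0}' = 1-a-\theta q_{0}\rho_{0}, \qquad \rho_{i+1}' = q_{i}\rho_{i}-\theta q_{i+1}\rho_{i+1}
\end{equation}
show that all $\rho_{i}$ are non-negative and that $\rho_{0}>0$ on $(0,T]$. Using \eqref{eqn:sums} we get
\begin{equation*}
  a' = 1-a+\sum_{i}q_{i}\rho_{i} \ge 0, \qquad c' = \sum_{i}(\theta i+1-q_{i})\rho_{i} \ge 0.
\end{equation*}
In particular $\mu(\lambda)=a(T)$. We need three further facts about such a $\lambda$.
\begin{enumerate}
\item We have $a(t)<a(T)$ for $t<T$. This holds because $q_{0}=1$ near $T$, so that $a' \ge \rho_{0}>0$ there.
\item We have $c(t)<c(T)$ for $t<T$. To see this, take an open interval in $(t,T)$ on which all $q_{i}$ are constant, and let $k$ be the least index with $q_{k}=0$ on it. By \eqref{eqn:rho} and induction, $\rho_{0},\dots,\rho_{k}$ are positive on this interval, and so is $c' \ge \rho_{k}$.
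\item We have $c(T) \le Te^{\kappa T}(1+e^{\kappa T})/\lambda$. For this let $\Xi:=\sum_{i}i\,\xi_{i}$. By \eqref{eqn:sums}, $\Xi' \le \kappa\Xi+1$, thus $\kappa\Xi+1 \le e^{\kappa T}$ on $[0,T)$. Now $c'$ is the sum of $\rho_{i}$ over the types with $j+u_{i+1}(T-t) \ge \lambda$, and these satisfy $(i+1)(1+e^{\kappa T}) \ge \lambda$ by \eqref{eqn:bounds}. Hence $\lambda c' \le (1+e^{\kappa T})(\kappa\Xi+a)$, again by \eqref{eqn:sums}.
\end{enumerate}
If $\mu(\lambda)<T-\gamma$ held for all $\lambda$, then we would always have $c(T)>\gamma$, contradicting (3). Since $\mu(0)<T-\gamma$, there is a $\lambda>0$ with $\mu(\lambda)=T-\gamma \le 1$. For this value $c(T)=\gamma$, and (1) and (2) complete the proof.
\end{proof}

\subsection{Threshold algorithms}

Let $\lambda=\lambda_{\theta}$, and consider the profile process of $\mathcal{A}_{\theta}(\lambda)$. Let $\tau$ be the first $n$ with $a_{n}=M$, $c_{n}=L$ or $n=N$. The steps $1,\dots,\tau$ obey \eqref{eqn:rule} and have no loss. Fix $0<\varepsilon<T$ and put $m:=N-\lceil\varepsilon M\rceil$ and $k:=\lceil 2\lambda/\varepsilon\rceil$. By \eqref{eqn:bounds}, for $n \le \min(m,\tau)$ and large $M$, both $x(n)$ and $\xi(n/M)$ vanish in all coordinates $i>k$.

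For $n<\min(m,\tau)$, the conditional mean of $x(n+1)-x(n)$ is the right-hand side of \eqref{eqn:fluid} at the point $x(n)/M$ and the time $T-s_{n+1}=n/M+o(1)$. The increments of $x$ are bounded, so by Doob's inequality the martingale part of $x(n)/M$ tends to $0$ in probability, uniformly in $n$. The step functions $q_{0},\dots,q_{k}$ have finitely many jumps, so discretizing and shifting the time changes the integrated right-hand side by $o(1)$. The discrete Gronwall inequality then yields
\begin{equation*}
  \max_{n \le \min(m,\tau)}\big\|x(n)/M-\xi(n/M)\big\|_{1} \to 0 \qquad \text{in probability}.
\end{equation*}
By Lemma~\ref{lem:threshold}, $1-a(t)$ and $\gamma-c(t)$ are bounded away from $0$ on $[0,T-\varepsilon/2]$. Consequently
\begin{equation}\label{eqn:stopping}
  \PP(\tau \le m) \to 0, \qquad \E c_{N} \ge M\,c(T-\varepsilon)-o(M).
\end{equation}

It remains to bound the loss. A collision of type $(i,j)$ has loss $\mathcal{O}(i+1)$, thus $\E(\ell_{n+1} \mid \F_{n})=\mathcal{O}\big((X_{n}+M)/M\big)$ by \eqref{eqn:sums}, with a constant not depending on $\varepsilon$. By \eqref{eqn:moment}, the steps after step $m$ contribute $\mathcal{O}(\varepsilon M)$ to $\E R$. For $n<m$, step $n+1$ can only have a loss if $\tau \le n$. On this event $X_{\tau} \le kM$, so conditioning on $\F_{\tau}$ gives
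\begin{equation*}
  \E\big((X_{n}+M)\,\mathbf{1}_{\{\tau \le n\}}\big) \le e^{\kappa N/M}(k+1)M\,\PP(\tau \le m) = o(M).
\end{equation*}
Hence $\E R=\mathcal{O}(\varepsilon M)+o(M)$. As $\varepsilon$ is arbitrary, $\E R=o(M)$. Likewise, \eqref{eqn:stopping} and Lemma~\ref{lem:threshold} give $\lambda\,\E(L-c_{N})=o(M)$. So \eqref{eqn:identity} shows that
\begin{equation*}
  \frac{\E K}{M} \to G_{\theta,\lambda}(T)-\lambda\gamma.
\end{equation*}
By \eqref{eqn:lower}, this limit equals $V_{\theta}(T,\gamma)$. Since \eqref{eqn:reduction} holds for all algorithms, with equality in the respective bound for $\mathcal{A}_{\theta}(\lambda)$, Theorem~\ref{thm:optimum} follows.

\section{Asymptotic comparison\label{sec:Comparison}}

Let $\pi_{k}(t):=\sum_{m \ge k}e^{-t}t^{m}/m!$. Among $tM+\mathcal{O}(1)$ given records, the number of address slots that are the home of at least $k$ of them has mean $M\pi_{k}(t)+o(M)$. Its variance is $\mathcal{O}(M)$, because changing one home changes this number by at most one. We use these facts without further mention.

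\subsection{Arbitrary cellars}

We prove Theorem~\ref{thm:comparison}. In the first case $\lambda_{\theta}=0$. The algorithm $\mathcal{A}_{\theta}(0)$ uses the cellar as long as it has room and is therefore blind. By Theorem~\ref{thm:blind}, VICH is at least as good.

Now let $\gamma<T-1+e^{-T}$, and let $R_{\theta}$ be the total loss with respect to $\lambda_{\theta}>0$. By \eqref{eqn:identity}, every algorithm satisfies
\begin{equation}\label{eqn:gap}
  \E K_{\theta} \ge M\,V_{\theta}(T,\gamma)+\E R_{\theta}-o(M).
\end{equation}

\subsubsection{The loss of VICH}
Choose $0<t_{1}<t_{2}<T$ with $t_{1}-1+e^{-t_{1}}>\gamma$, and an integer $k \ge 0$ with $(k+1)(T-t_{2}) \ge \lambda_{\theta}+2$. Until the cellar is full, $c_{n}$ equals $n$ minus the number of distinct homes seen. So with probability tending to $1$ the cellar is full after $\lfloor t_{1}M\rfloor$ steps, and this event is independent of the later homes.

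On this event, consider a slot $h$ that is the home of at least $k+2$ of the records $n$ with $t_{1}M<n \le t_{2}M$. After the first of these records $h$ is occupied. Each of the next $k$ is an accepted collision, and raises both $w(h)$ and the number of address slots in the chain of $h$ by one. Neither quantity ever decreases. Hence the next of these records is an accepted collision of a type $(i,j)$ with $i \ge k$, and by \eqref{eqn:bounds} its loss is at least $1$ for large $M$. This shows that
\begin{equation*}
  \E R_{\theta} \ge M\,\pi_{k+2}(t_{2}-t_{1})-o(M).
\end{equation*}
Together with \eqref{eqn:gap}, \eqref{eqn:reduction} and Theorem~\ref{thm:optimum}, this proves the assertion on VICH.

\subsubsection{Incompatibility of the two optima}
Suppose that a sequence of algorithms attains both limits. By \eqref{eqn:reduction} and \eqref{eqn:gap}, both $\E R_{0}$ and $\E R_{1}$ are $o(M)$. Write $u$ for the solution belonging to $\theta=1$ and $\lambda_{1}$, and $\tilde{u}$ for the one belonging to $\theta=0$ and $\lambda_{0}$. Choose $t \in (0,T)$ so close to $T$ that $u_{1}(T-t)<\lambda_{1}$. Avoiding countably many values, we may assume that $\tilde{u}_{1}(T-t) \ne \lambda_{0}$ and $u_{i+1}(T-t) \ne \lambda_{1}$ for all $i$. Let $k \ge 1$ be minimal with $u_{k+1}(T-t)>\lambda_{1}$.

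There is an open interval $I \subset (0,T)$ around $t$ such that, for large $M$ and $n/M \in I$, each of the following has a loss bounded away from $0$:
\begin{enumerate}
\item for $\theta=1$, diverting a collision of type $(i,0)$ with $i<k$, or accepting one of type $(k,0)$;
\item for $\theta=0$, one of the two decisions for the type $(0,0)$, the same one throughout $I$.
\end{enumerate}
So the expected number of such steps is $o(M)$.

In the process for $\theta=1$, where $r_{i}$ counts the chains with $i+1$ address slots, we have
\begin{align*}
  \E r_{0}(n+1) & \ge \big(1-\tfrac{1}{M}\big)\E r_{0}(n)+\big(1-\tfrac{n}{M}\big)^{+},\\
  \E r_{i+1}(n+1) & \ge \big(1-\tfrac{i+2}{M}\big)\E r_{i+1}(n)+\PP\big(\text{step $n+1$ accepts a collision of type $(i,0)$}\big).
\end{align*}
For $i<k$, by (1), the sum of the last probabilities over a subinterval of $I$ differs from the sum of $\E r_{i}(n)/M$ by $o(M)$. It follows by induction on $i \le k$ that $\E r_{i}(n)=\Omega(M)$, uniformly for $n/M$ in any compact subset of $I$. Thus during $I$ the algorithms accept $\Omega(M)$ collisions of type $(0,0)$ and divert $\Omega(M)$ collisions of type $(k,0)$, in expectation.

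In all these collisions the home is the last address slot of its chain, and so has weight $0$. By Proposition~\ref{prop:reduction} they all have the type $(0,0)$ in the process for $\theta=0$. Both decisions for this type are therefore taken $\Omega(M)$ times in expectation. This contradicts (2) and completes the proof of Theorem~\ref{thm:comparison}.

\subsection{Small cellars}

We prove Theorem~\ref{thm:small}, so let $\theta=0$ and $T \le 1$. The functions
\begin{equation*}
  \bar{u}_{i}(s) := (i+1)(e^{s}-1)-s
\end{equation*}
are non-negative and non-decreasing in $i$ and $s$. They satisfy $\bar{u}_{i}'=i+\bar{u}_{i+1}-\bar{u}_{0}$ and $\int_{0}^{T}\bar{u}_{0}\,ds=e^{T}-1-T-T^{2}/2$. We repeat the proof of Proposition~\ref{prop:identity} with $\bar{u}$ in place of $u$, with $H_{i}=i+\bar{u}_{i+1}$ and without losses. A collision of type $(i,0)$ diverted at step $n$ is now charged $\bar{u}_{i+1}(s_{n})$ instead of $\lambda$. Denoting the sum of these charges by $W$, we get
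\begin{equation}\label{eqn:saving}
  \E K = M\Big(e^{T}-1-T-\frac{T^{2}}{2}\Big)-\E W+o(M).
\end{equation}
By Proposition~\ref{prop:reduction}, the saving of an algorithm is thus at most $\E W/M+o(1)$, with equality for varied linking. VICH only diverts collisions with $i=0$, so its saving is at most $\gamma\,\bar{u}_{1}(T)+o(1)$, as claimed. To estimate $\Delta(\gamma)$ we may take $N=\lfloor TM\rfloor \le M$.

For the upper bound, note that $x_{0}(n) \le n$ and $\E x_{i+1}(n+1) \le \E x_{i+1}(n)+\E x_{i}(n)/M$. By induction $\E x_{i}(n) \le \binom{n}{i+1}M^{-i}$. So the expected number of collisions of type $(i,0)$ is at most $\binom{N}{i+2}M^{-i-1} \le M/(i+2)!$. Each of them contributes at most $(i+2)(e^{T}-1)$ to $W$, and at most $L$ collisions are diverted. Distinguishing whether $i+2 \le k$ or not, we get for every $k \ge 1$
\begin{equation*}
  \Delta(\gamma) \le (e^{T}-1)\Big(k\gamma+\sum_{m>k}\frac{m}{m!}\Big) \le (e^{T}-1)\Big(k\gamma+\frac{2}{k!}\Big).
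\end{equation*}
The least $k$ with $k! \ge 1/\gamma$ is asymptotic to $\ln(1/\gamma)/\ln\ln(1/\gamma)$, and this choice gives the required upper bound.

For the lower bound, fix $0<\varepsilon<T$ and let $k \ge 0$ satisfy $\pi_{k+2}(\varepsilon)>\gamma$. Use varied linking, and store a collider in the cellar if and only if there is room and its home has weight at least $k$. This is feasible, since $N \le M$. A collision at a slot of weight less than $k$ raises this weight by one. So each slot that is the home of at least $k+2$ of the first $\lfloor\varepsilon M\rfloor$ records causes a collision at weight at least $k$ during these steps. With probability tending to $1$, the cellar is therefore filled within $\varepsilon M$ steps, and we obtain
\begin{equation}\label{eqn:small_lower}
  \Delta(\gamma) \ge \liminf \frac{\E W}{M} \ge \gamma\,\bar{u}_{k+1}(T-\varepsilon) \ge (k+1)(e^{T-\varepsilon}-1)\,\gamma.
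\end{equation}
Since $\ln\pi_{k}(\varepsilon) \sim -k\ln k$, the largest admissible $k$ is asymptotic to $\ln(1/\gamma)/\ln\ln(1/\gamma)$. Letting first $\gamma \to 0$ and then $\varepsilon \to 0$ proves Theorem~\ref{thm:small}.

The example in Remark~\ref{rem:example} is the case $T=1$, $k=1$, $\varepsilon=\frac{1}{4}$ of \eqref{eqn:small_lower}. Indeed,
\begin{equation*}
  \pi_{3}\big(\tfrac{1}{4}\big) = 1-\tfrac{41}{32}e^{-1/4} > \tfrac{1}{500}, \qquad
  \bar{u}_{2}\big(\tfrac{3}{4}\big) = 3e^{3/4}-\tfrac{15}{4} > 2.6, \qquad
  \bar{u}_{1}(1) = 2e-3 < 2.44.
\end{equation*}

\section{Outlook and open problems\label{sec:Outlook}}

Theorem~\ref{thm:optimum} determines the leading terms of the optimal costs. We expect the advantage over VICH to be numerically small for the cellar sizes used in practice, and it would be useful to have sharp bounds on it over the whole range of parameters. The order of the error terms is also open. Adjusting $\lambda$ to the remaining capacity of the cellar, instead of fixing it in advance, may well improve them.

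By Theorem~\ref{thm:comparison} there is a trade-off between successful and unsuccessful searches once the cellar overflows. To minimize a weighted sum of the two costs one would have to optimize the linking together with the use of the cellar, and neither of the two profiles considered here seems to carry enough information for this.

Finally, one may allow the links to be rearranged while the records stay in their slots, or allow deletions. In both cases the decompositions of Section~\ref{sec:Profiles} no longer apply as they stand, and we do not know the optimal costs.

\end{document}
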